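\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sets}{\mathrm{Sets}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ho}{\mathrm{ho}}
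\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title[Additivity and the Pirashvili-S{\l}omi\'{n}ska theorems]{Morita bimodules, additivity, and the Pirashvili-S{\l}omi\'{n}ska theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Helmstutler showed that the regular bimodule of a conjugate pair induces a Quillen equivalence between categories of diagrams in any semi-stable model category. We replace both hypotheses by necessary and sufficient conditions. An arbitrary bimodule of based sets induces an equivalence for all semi-stable model categories exactly when its linearization is a Morita bimodule. Unless it merely identifies idempotent completions, such a bimodule induces an equivalence for a given pointed model category if and only if the homotopy category is additive. For ordinary coefficient categories, and for diagrams on finite categories or EI-categories, additivity is necessary with no algebraic hypothesis on the bimodule.
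\end{abstract}

\maketitle


\section{Introduction}

\subsection{Background}

Let $\A$ and $\B$ be small categories and let $\C$ be a pointed model category. A \emph{bimodule} $P: \A^\op \times \B \to \Sets_*$ determines a tensor-hom adjunction
\[
\LL : [\B^\op, \C] \rightleftarrows [\A^\op, \C] : \RR .
\]
We say that $P$ is \emph{invertible in $\C$} if the derived functor of $\LL$ is an equivalence. When $(\LL,\RR)$ is a Quillen pair, this means that it is a Quillen equivalence. This article asks for which $P$ and which $\C$ that happens.

The basic examples are the Dold-Kan correspondence and Pirashvili's theorem \cite{Pi}, which compares abelian diagrams on the category $\Gamma$ of finite based sets with those on the category $\E$ of finite sets and surjections. S{\l}omi\'{n}ska \cite{Sl} placed such results in the setting of Morita theory. Helmstutler \cite[Theorem 7.2]{He} carried them into homotopy theory, proving that the regular bimodule of a \emph{conjugate pair} is invertible in every \emph{semi-stable} model category; see also \cite{He2}. Lack and Street \cite{LS} treated a larger class of small categories, with coefficients in ordinary additive categories. The most general homotopical result we know is that of Walde \cite{Wa}, who attaches to each \emph{DK-triple} an equivalence valid in all weakly idempotent complete additive $\infty$-categories. For recent work in the linear setting, see \cite{Wg}.

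The theorems of \cite{He, LS, Wa} give sufficient conditions, and each begins with a three-fold factorization of the maps in $\B$. At the end of \cite{He}, Helmstutler asks for a complete characterization, and he suggests that his free bimodules should give way to projective ones. We obtain this characterization for the equivalences induced by bimodules, and we also determine the model categories in which they hold.

Call $P$ a \emph{Morita bimodule} if the modules $\Z[P(-,b)]$ are finitely generated projective generators, and the nonzero maps of $\B$ give bases for the homomorphisms between them. Call $P$ \emph{split} if it comes from an equivalence between the idempotent completions of $\A$ and $\B$. Split bimodules are invertible everywhere, for formal reasons. We say that $\C$ is \emph{additive} if $\ho(\C)$ is an additive category. For model categories, our main result reads as follows.

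\begin{introthm}
Let $P$ be any bimodule and let $\C$ be a pointed, cofibrantly generated model category.
\begin{enumerate}
\item $P$ is invertible in all additive model categories if and only if it is a Morita bimodule. It is invertible in all stable model categories if and only if it is invertible in chain complexes of abelian groups.
\item A Morita bimodule which is not split is invertible in $\C$ if and only if $\C$ is additive.
\item Suppose that the weak equivalences of $\C$ are the isomorphisms, or that each of $\A$ and $\B$ is a finite category or an EI-category. If $P$ is invertible in $\C$, then $P$ is split or $\C$ is additive.
\end{enumerate}
\end{introthm}

No factorization is assumed, and the sets of maps may be infinite. By (1), every theorem of Dold-Kan type for abelian groups that is given by a bimodule of based sets has a homotopy coherent version. By (2), all the nontrivial theorems of this kind hold in exactly the same model categories. Any one of them, Pirashvili's for instance, characterizes additivity.

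The proof of (1) adapts the standard Hurewicz arguments for modules over a connective ring spectrum \cite[Section 7.2]{Lu}. Its analogue for ordinary additive categories is classical, as recalled in \cite{LS}, and equivalences valid in all stable homotopy theories are the subject of \cite{GSt}. Most of our work goes into the necessity of additivity. Here we build on the observation of Houston \cite{Ho} and of Garner and Sch\"appi \cite{GSc} that duality forces biproducts, and on the extended subtractions of Bourn and Janelidze \cite{BJ}. Groth and Shulman \cite{GSh} characterize stability in a similar spirit. Our main point is that each proper subfunctor of $P(-,b)$ supplies a partially defined subtraction on $\C$. When the proper subfunctors cover, these operations can be combined.

\subsection{Organization of the paper}

Section~\ref{prelim} sets up the adjunction and gives two tests for additivity. Section~\ref{invertible} contains formal properties of invertible bimodules and some examples. In Section~\ref{lifting} we pass from the integers to the sphere spectrum, and from there to arbitrary additive or stable coefficients. In Section~\ref{forcing} we construct an additive structure on $\C$ from an invertible bimodule. Section~\ref{mainsection} proves the main theorem, and closes with two examples that mark its limits.


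\section{Categorical Preliminaries}\label{prelim}

\subsection{The adjunction of a bimodule}

It is convenient to use $\infty$-categories, which allow us to treat ordinary categories and model categories together.

\begin{conv}
A \emph{homotopy theory} is a locally small, pointed $\infty$-category with all small limits and colimits. It is \emph{ordinary} if its mapping spaces are discrete. The letters $\A$ and $\B$ denote small ordinary categories with a zero object, and $[\A^\op,\C]$ consists of the functors that preserve the zero object. A \emph{bimodule} is a functor $P: \A^\op \times \B \to \Sets_*$ whose value is a point when either variable is zero.
\end{conv}

Arbitrary diagrams on a small category $\D$ are included: replace $\D$ by the category $\D_+$ obtained by adjoining a new zero object and new zero maps. This is understood in the introduction, and whenever we speak of conjugate pairs or EI-categories.

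We write $\A_a = \A(-,a)$, $P_b = P(-,b)$ and $P^a = P(a,-)$, and we denote the two actions on $x \in P(a,b)$ by $x\alpha$ and $\beta x$. Thus $x$ is also a map $\A_a \to P_b$. A functor to $\Sets_*$ is \emph{cyclic} if it is generated by one element, and \emph{locally cyclic} if any two elements lie in a cyclic subfunctor.

The \emph{collage} of $P$ is the category made of the disjoint full subcategories $\A$ and $\B$, with $P(a,b)$ as the set of maps $a \to b$ and only the zero map $b \to a$. Let $u$ and $v$ be the inclusions of $\A$ and $\B$. For a homotopy theory $\C$, restriction and Kan extension give an adjoint pair
\[
\LL = u^* v_! : [\B^\op,\C] \rightleftarrows [\A^\op,\C] : v^* u_* = \RR .
\]
For ordinary $\C$ this is the adjunction of \cite[Section 2.1]{He}, with $\LL F(a) = F \otimes_\B P^a$ and $\RR G(b) = \Hom^\A(P_b,G)$.

\begin{defn}
The bimodule $P$ is \emph{invertible in $\C$} if $\LL$ is an equivalence.
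\end{defn}

A homotopy theory is tensored over based spaces. For a based set $S$, the object $c \otimes S$ is a wedge of copies of $c$, one for each element other than the basepoint. The functor $c \mapsto c \otimes \B_b$ is left adjoint to evaluation at $b$, and these \emph{free functors} generate $[\B^\op,\C]$ under colimits. For a diagram $S$ of based spaces we have $\LL(c \otimes S) = c \otimes \LL S$. In particular $\LL(c \otimes \B_b) = c \otimes P_b$, so $G \mapsto \RR G(b)$ is right adjoint to $c \mapsto c \otimes P_b$. The unit at a free functor has components
\begin{equation}\label{unit}
c \otimes \B(b,b') \longrightarrow \RR(c \otimes P_{b'})(b),
\end{equation}
and on the summand $\beta$ this map is adjoint to $c \otimes P_\beta : c \otimes P_b \to c \otimes P_{b'}$.

\subsection{Model categories}

Our model categories are pointed, complete, cocomplete and cofibrantly generated. We do not assume properness or the other conditions of \cite[Convention 2.1]{He}. Categories of diagrams carry the projective structure unless we say otherwise.

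Write $\C_\infty$ for the $\infty$-categorical localization of a model category $\C$. We use two results about it. First, $\C_\infty$ has small limits and colimits, and $\Fun(\D,\C)_\infty \to \Fun(\D,\C_\infty)$ is an equivalence for every small category $\D$ \cite[Section 7.7 and Theorem 7.9.8]{Ci}. Second, the derived functors of a Quillen pair form an adjunction between the localizations \cite{Hi}. This adjunction is an equivalence exactly for Quillen equivalences, since its unit and counit may be tested in the homotopy categories.

\begin{prop}\label{compare}
For a model category $\C$ we have $[\A^\op,\C]_\infty \simeq [\A^\op,\C_\infty]$, and likewise for $\B$. Under these equivalences the left derived functor of $\LL$ becomes the functor $\LL$ of $\C_\infty$.
\end{prop}

\begin{proof}
The inclusion of $[\A^\op,\C]$ in $\Fun(\A^\op,\C)$ is right Quillen and creates weak equivalences. Its left adjoint sends $G$ to $G/G(0)$. If $G$ is cofibrant, induction over cells shows that each $G(0) \to G(a)$ is a cofibration of cofibrant objects. The unit $G \to G/G(0)$ is then a weak equivalence exactly when $G(0)$ is weakly trivial. By a triangle identity the derived counit is invertible. Hence the inclusion identifies $[\A^\op,\C]_\infty$ with the full subcategory $[\A^\op,\C_\infty]$ of $\Fun(\A^\op,\C_\infty)$.

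The functors $u^*$ and $v^*$ preserve weak equivalences and induce the restrictions for $\C_\infty$. Since $(v_!,v^*)$ is a Quillen pair, the second claim follows.
\end{proof}

We therefore say that $P$ is invertible in $\C$ when it is invertible in $\C_\infty$. This says precisely that $(\LL,\RR)$ is a Quillen equivalence in each of the following situations.
\begin{itemize}
\item Each $P_b$ is a retract of a wedge of representables. Then $\RR G(b)$ is a retract of a product of values of $G$, so $\RR$ is right Quillen. Regular bimodules are of this kind.
\item The bimodule is arbitrary, and $[\A^\op,\C]$ has the injective structure, which exists when $\C$ is combinatorial. Then $\LL$ is left Quillen, since it sends a generating (acyclic) cofibration $i \otimes \B_b$ to $i \otimes P_b$.
\end{itemize}

\subsection{Additive homotopy theories}

A homotopy theory $\C$ is \emph{additive} if $\ho(\C)$ is additive. That is, the maps $c \vee d \to c \times d$ are equivalences, and the resulting commutative monoids $[c,d]$ are groups. The condition is self-dual.

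Stable homotopy theories and connective spectra are additive. So is every semi-stable model category. Indeed, the Lower Triangular Axiom of \cite{He} says, among other things, that the matrices $\left(\begin{smallmatrix} 1&0\\0&1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1&0\\1&1 \end{smallmatrix}\right)$ give weak equivalences from a coproduct of cofibrant objects to their product.

Write $p_1, p_2 : c \vee c \to c$ for the projections and $\nabla$ for the fold map. The first test below is \cite[Propositions 5 and 6]{GSc}. The second is a familiar calculation with subtractions; compare \cite{BJ}.

\begin{lemma}\label{tests}
Suppose that $s: c \to c \vee c$ is natural in the object $c$ of $\ho(\C)$.
\begin{enumerate}
\item[(a)] If $p_1 s = p_2 s = 1$, then all the maps $c \vee d \to c \times d$ are equivalences.
\item[(b)] If $p_1 s = 1$ and $\nabla s = 0$, then $\C$ is additive.
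\end{enumerate}
\end{lemma}

\begin{proof}
We deduce (b) from (a). For parallel maps put $f - g = (f,g) \circ s$. Composition on either side preserves this operation, and $f - 0 = f$ and $f - f = 0$. Since precomposition with $s$ preserves it, we have $(f-g)-(h-k) = (f-h)-(g-k)$. Therefore
\[
0-(0-g) = (g-g)-(0-g) = (g-0)-(g-g) = g .
\]
If $i_1,i_2$ are the coproduct inclusions, then $i_1 - (0 - i_2)$ satisfies the hypothesis of (a). The resulting addition is $f+g = f-(0-g)$, and $0-f$ is an inverse of $f$.
\end{proof}


\section{Invertible Bimodules}\label{invertible}

\subsection{First properties}

The \emph{transpose} of $P$ is the bimodule $P^t(b,a) = P(a,b)$, for which $\B^\op$ plays the role of $\A$ and $\A^\op$ that of $\B$. Transposition exchanges the functors $P_b$ with the functors $P^a$.

\begin{lemma}\label{dual}
Suppose that $P$ is invertible in $\C$.
\begin{enumerate}
\item[(a)] The transpose $P^t$ is invertible in $\C^\op$.
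\item[(b)] If $\C \neq 0$ and $y \in P(a,b)$ generates $P^a$, then $y: \A_a \to P_b$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The collage of $P^t$ is opposite to that of $P$, so the left adjoint for $P^t$ and $\C^\op$ is $\RR^\op$. This proves (a).

If $c \neq 0$, distinct elements of a based set $S$ give distinct homotopy classes $c \to c \otimes S$, as one sees by projecting to a summand. Since \eqref{unit} is an equivalence, distinct maps $b \to b'$ induce distinct maps $P_b \to P_{b'}$. By (a), distinct maps $\alpha: a' \to a$ likewise induce distinct maps $P^a \to P^{a'}$. Such a map is determined by its value $y\alpha$ on the generator, which gives (b).
\end{proof}

\begin{defn}
The bimodule $P$ is \emph{split} if the functor $b \mapsto P_b$ is fully faithful, each $P_b$ is a retract of a representable, and each representable is a retract of some $P_b$.
\end{defn}

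\begin{prop}\label{split}
A split bimodule is invertible in every homotopy theory. Conversely, if $P$ is invertible in some $\C \neq 0$ and each $P_b$ is a retract of a representable, then $P$ is split.
\end{prop}

\begin{proof}
In both statements $G \mapsto \RR G(b)$ is a retract of an evaluation functor. Hence $\RR$ preserves colimits, and
\[
\RR(c \otimes Y)(b) = c \otimes \Hom(P_b,Y)
\]
for every $Y$ in $[\A^\op,\Sets_*]$. If $P$ is split, the unit is therefore an equivalence on free functors, and so on all functors. Moreover $\RR$ reflects equivalences, because each $G(a)$ is naturally a retract of some $\RR G(b)$. Thus $\LL$ is an equivalence.

For the converse choose $c \neq 0$. The functor $c \otimes -$ reflects bijections of based sets, so \eqref{unit} shows that $b \mapsto P_b$ is fully faithful. Let $Y \subseteq \A_a$ be the union of the images of all maps $P_b \to \A_a$, for all $b$. A map $P_b \to \A_a/Y$ lifts to $\A_a$ and so is trivial. Hence $\RR(c \otimes (\A_a/Y)) = 0$, which forces $Y = \A_a$. Some map $P_b \to \A_a$ thus has $1_a$ in its image, and this map has a section.
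\end{proof}

For a commutative ring $k$ and a based set $S$, let $k[S]$ be the free module on $S$ modulo the basepoint. Classical Morita theory, in the form stated in \cite[Section 3]{Wg}, says that $P$ is invertible in the ordinary category of $k$-modules if and only if
\begin{itemize}
\item each $k[P_b]$ is finitely generated and projective in $[\A^\op, k\text{-mod}]$,
\item the $k[P_b]$ together generate that category, and
\item each map $k[\B(b,b')] \to \Hom(k[P_b],k[P_{b'}])$ is bijective.
\end{itemize}

\begin{defn}
We call $P$ a \emph{Morita bimodule} if these conditions hold for $k = \Z$.
\end{defn}

\begin{lemma}\label{fg}
If $P$ is invertible in $k$-modules for some $k \neq 0$, then all the functors $P_b$ and $P^a$ are finitely generated.
\end{lemma}

\begin{proof}
The module $k[\A_a]$ is a retract of a finite sum $\bigoplus_i k[P_{b_i}]$. Applying $\Hom(-,k[P_b])$ with $b$ variable shows that $k[P^a]$ is a retract of $\bigoplus_i k[\B(b_i,-)]$. So $k[P^a]$ is finitely generated, as is $k[P_b]$. The basis elements occurring in finite sets of generators then generate $P^a$ and $P_b$.
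\end{proof}

\subsection{Examples}

\begin{example}\label{regular}
Let $(\B,\A)$ be a conjugate pair with indexing category $\mathcal{I}$. Its regular bimodule is invertible in abelian groups \cite[Corollary 7.3]{He}, so it is a Morita bimodule. By \cite[Proposition 5.6]{He}, the functor $P_b$ is a wedge of nontrivial representables, one for each isomorphism class in $\mathcal{I} \downarrow b$. If $\mathcal{I}$ is not a groupoid, some $P_b$ has at least two summands, and $P$ is not split.
\end{example}

\begin{example}
Morita bimodules need not be free. Let $(m_{jk})$ be an $n \times n$ matrix of zeros and ones with determinant $\pm 1$. Let $\A$ have nonzero objects $e$ and $t$, and let it be generated by maps $i_k : e \to t$ and $r_j : t \to e$ subject to $r_j i_k = m_{jk} 1_e$. Let $Q$ be the quotient of $\A_t$ by the maps that factor through $e$. Since the matrix is invertible,
\[
\Z[\A_t] \cong \Z[\A_e]^n \oplus \Z[Q],
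\]
and there are no nonzero maps between $\Z[\A_e]$ and $\Z[Q]$. Both have endomorphism ring $\Z$. So $\A_e$ and $Q$ form a Morita bimodule, with $\B = \{1,2\}_+$. The functor $Q$ has no nontrivial map to a representable, so it is not a retract of a wedge of them. Nor need the matrix be triangular in any ordering: take the rows $(1,1,0)$, $(0,1,1)$ and $(1,1,1)$.
\end{example}


\section{From the Integers to the Sphere}\label{lifting}

Write $\Sp$ for spectra, $\Sph[Y]$ for the objectwise suspension spectrum of $Y$, and $\map$ for the mapping spectrum. The diagrams $\Sph[\A_a]$ are compact generators of $[\A^\op,\Sp]$, and we call a finite sum of them \emph{finite free}. A diagram is \emph{connective} if all its values are.

Let $\Z \otimes M$ denote the objectwise smash product with the Eilenberg-Mac\,Lane spectrum. By Proposition~\ref{compare} for the model category $\Ch(\Z)$ of unbounded chain complexes, we may regard $\Z \otimes M$ as an object of the derived category of $[\A^\op,\Z\text{-mod}]$.

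\begin{lemma}\label{compact}
Let $M$ be a connective object of $[\A^\op,\Sp]$. If $\Z \otimes M$ is compact, then so is $M$. If $\Z \otimes M$ is a finitely generated projective module in degree zero, then $M$ is a retract of a finite free diagram.
\end{lemma}

\begin{proof}
Say that $M$ has \emph{dimension at most $d$} if the groups
\[
[M,\Sigma^j N] \cong [\Z \otimes M, \Sigma^j N]
\]
vanish for all $j > d$ and all $N$ in $[\A^\op,\Z\text{-mod}]$. The right side is formed in the derived category. Under the first hypothesis this holds for some $d \geq 0$, and under the second it holds for $d=0$. In both cases $\Hom(\pi_0 M,N) = [\Z \otimes M,N]$ preserves filtered colimits in $N$, so $\pi_0 M$ is finitely generated. Choose a fiber sequence $M' \to F \to M$ with $F$ finite free and $\pi_0 F \to \pi_0 M$ surjective. Then $M'$ is connective and $\Z \otimes M'$ is compact.

Suppose that $d=0$. The Postnikov tower of $M'$ expresses $\map(M,M')$ as the limit of a tower whose $n$th layer, $\map(M,\Sigma^n \pi_n M')$, is $n$-connective. Hence $\map(M,M')$ is connective. So $[M,\Sigma M'] = 0$, and $M$ is a retract of $F$. If $d>0$, then $M'$ has dimension at most $d-1$. It is compact by induction, and therefore so is $M$.
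\end{proof}

\begin{prop}\label{sphere}
If $P$ is invertible in $\Ch(\Z)$, then it is invertible in $\Sp$. If $P$ is a Morita bimodule, then it is also invertible in connective spectra, and each $\Sph[\A_a]$ is a retract of a finite sum of diagrams $\Sph[P_b]$.
\end{prop}

\begin{proof}
An equivalence preserves compact objects, so $\Z[P_b] = \LL\Z[\B_b]$ is compact. By Lemma~\ref{compact}, so is $\Sph[P_b]$. Thus the functor $G \mapsto \RR G(b) = \map(\Sph[P_b],G)$ is built from evaluations by finitely many shifts, fibers and retracts. It therefore preserves colimits, commutes with $\Z \otimes -$, and sends connective diagrams to bounded below spectra. The functor $\LL$ also commutes with $\Z \otimes -$, and it preserves connective diagrams.

At each object, the unit at $\Sph[\B_b]$ is now a homology isomorphism of bounded below spectra. By the Hurewicz theorem it is an equivalence. Next, $\Z \otimes \RR\Sph[\A_a] = \RR\Z[\A_a]$ is compact, so its homology vanishes below a degree independent of the object of $\B$. By Hurewicz, the same bound holds for the homotopy of $\RR\Sph[\A_a]$, and hence of $\LL\RR\Sph[\A_a]$. So the counit at $\Sph[\A_a]$ is also a homology isomorphism of bounded below spectra at each object, and is an equivalence. Both adjoints are exact and preserve colimits, so they are inverse equivalences.

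A Morita bimodule gives an exact equivalence of module categories, so it is invertible in $\Ch(\Z)$ and the argument above applies. The modules $\Z[P_b]$ and $\RR\Z[\A_a]$ are now finitely generated projective. By Lemma~\ref{compact}, both $\Sph[P_b]$ and the connective diagram $\RR\Sph[\A_a]$ are retracts of finite free diagrams. The first fact shows that $\RR$ preserves connective diagrams, so the equivalence restricts to them. Applying $\LL$ to the second gives the last claim.
\end{proof}

\begin{prop}\label{sufficient}
A Morita bimodule is invertible in every additive homotopy theory. A bimodule that is invertible in $\Ch(\Z)$ is invertible in every stable homotopy theory.
\end{prop}

\begin{proof}
Let $\mathcal{V}$ be connective spectra in the first case and all spectra in the second. The Yoneda embedding of the given theory $\C$ lifts to a fully faithful, limit preserving functor
\[
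\C \longrightarrow \widehat{\C} = \Fun(\C^\op,\mathcal{V});
\]
see \cite[Section 2]{GGN} and \cite[Corollary 1.4.2.23]{Lu}. Here $\widehat\C$ is formed in a larger universe. The functor $\RR$ is built from small limits. It is therefore computed objectwise in $\widehat\C$, where it is an equivalence by Proposition~\ref{sphere}, and it commutes with the embedding. So $\RR$ is fully faithful for $\C$.

Given $F$ in $[\B^\op,\C]$, choose $G$ in $[\A^\op,\widehat\C]$ with $\RR G \simeq F$. We must show that $G$ takes values in $\C$. In the first case, the last claim of Proposition~\ref{sphere} makes $G(a)$ a retract of a finite sum of objects $\RR G(b) \simeq F(b)$. In the second case the $\Sph[P_b]$ are compact generators, so $\Sph[\A_a]$ lies in the thick subcategory they generate. Then $G(a)$ lies in the thick subcategory generated by the $F(b)$. In either case $\C$ is closed in $\widehat\C$ under the operations involved.
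\end{proof}


\section{Three Sources of Additivity}\label{forcing}

Throughout this section $P$ is invertible in the homotopy theory $\C$.

\subsection{Proper subfunctors}

Fix an object $b$ for which $X = P_b$ is nontrivial. For $Y$ in $[\A^\op,\Sets_*]$ define an endofunctor of $\C$ by
\[
T_Y(c) = \RR(c \otimes Y)(b).
\]
Since $\RR$ is an equivalence, $T_Y(c)$ preserves colimits in $c$ and homotopy colimits in $Y$. If $\C$ is ordinary, it preserves ordinary colimits in $Y$.

An element $x \in X(a)$ gives an \emph{evaluation map} $T_Y(c) \to c \otimes Y(a)$, natural in $c$ and $Y$. By \eqref{unit} we may identify $T_{P_{b'}}(c)$ with $c \otimes \B(b,b')$, and evaluation at $x$ is then induced by $\beta \mapsto \beta x$. In particular $T_X(c) = c \otimes \B(b,b)$. Let
\[
c \stackrel{\eta}{\longrightarrow} T_X(c) \stackrel{\pi}{\longrightarrow} c
\]
be the inclusion of the summand $1_b$ and the projection onto it. For a subfunctor $Y \subseteq X$, let $\pi_Y : T_Y(c) \to c$ be the restriction of $\pi$.

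\begin{lemma}\label{partial}
For each proper subfunctor $Y$ of $X$ there is a natural map $s_Y : T_Y(c) \to c \vee c$ with $p_1 s_Y = \pi_Y$ and $\nabla s_Y = 0$ in $\ho(\C)$.
\end{lemma}

\begin{proof}
Choose $x \in X(a)$ outside $Y(a)$. Define $c \otimes \B(b,b) \to c \vee c$ as follows. The summand $1_b$ goes to the first copy of $c$. The summands $\beta \neq 1_b$ with $\beta x = x$ go to the second copy, and the remaining summands go to zero. Let $s_Y$ be the restriction to $T_Y(c)$. Clearly $p_1 s_Y = \pi_Y$. The map $\nabla s_Y$ is the composite
\[
T_Y(c) \longrightarrow c \otimes Y(a) \longrightarrow c \otimes X(a) \longrightarrow c
\]
of evaluation at $x$, the inclusion, and projection onto the summand $x$. It is zero because $x \notin Y(a)$.
\end{proof}

\begin{prop}\label{localcyclic}
If $X$ is not locally cyclic, then $\C$ is additive.
\end{prop}

\begin{proof}
Choose elements $x_1,x_2$ lying in no common cyclic subfunctor. Neither is a basepoint. Let $X_i$ consist of the elements $w$ such that $x_i$ is not of the form $w\alpha$. This is a subfunctor that omits $x_i$, and $X = X_1 \cup X_2$. Put $Y_i = X/X_i$. The quotient maps combine to a map $X \to Y_1 \vee Y_2$, and we obtain a natural composite
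\[
c \stackrel{\eta}{\longrightarrow} T_X(c) \longrightarrow T_{Y_1 \vee Y_2}(c) \simeq T_{Y_1}(c) \vee T_{Y_2}(c) \longrightarrow c \vee c .
\]
On the $i$th summand, the last map evaluates at $x_i$ and projects onto the summand given by the class of $x_i$. Both projections of the composite are the identity. By Lemma~\ref{tests}(a), finite coproducts in $\C$ are products.

The spaces $\Map(-,c)$ now have a natural addition, which is associative, commutative and unital up to homotopy. The functor $X$ is the homotopy pushout of $X_1$ and $X_2$ along $X_0 = X_1 \cap X_2$, so
\[
\Map(T_X(c),c) \simeq \Map(T_{X_1}(c),c) \times_{\Map(T_{X_0}(c),c)} \Map(T_{X_2}(c),c).
\]
Translation by $\pi$ and its restrictions is a self-map of this pullback square. For $i = 0,1,2$, Lemma~\ref{partial} gives $\pi_{X_i} + p_2 s_{X_i} = 0$, so translation is an equivalence on these three corners. It is therefore an equivalence on the fourth. Thus $\pi$ has an additive inverse, and so does $\pi\eta = 1_c$.
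\end{proof}

In an ordinary category we can combine infinitely many of the maps $s_Y$. They depend on choices and need not be compatible with inclusions. The next proof removes this dependence by working with $T_X T_X$.

\begin{prop}\label{cyclic}
If $\C$ is ordinary and $X$ is not cyclic, then $\C$ is additive.
\end{prop}

\begin{proof}
Choose $s_Y$ for every proper subfunctor $Y$. We claim that for any two proper subfunctors $Y$ and $Y'$,
\begin{equation}\label{exchange}
s_{Y'} \circ (\pi_Y)_{T_{Y'}(c)} \;=\; s_Y \circ T_Y(\pi_{Y'}) \;:\; T_Y T_{Y'}(c) \longrightarrow c \vee c .
\end{equation}
Naturality of $s_Y$ with respect to the map $s_{Y'}$ gives
\[
(s_{Y'} \vee s_{Y'}) \circ (s_Y)_{T_{Y'}(c)} = (s_Y)_{c \vee c} \circ T_Y(s_{Y'}).
\]
The target is a wedge of four copies $c_{ij}$ of $c$, where $i$ records the summand for $s_Y$ and $j$ the summand for $s_{Y'}$. Let $f$ send $c_{11}$ to the first summand of $c \vee c$ and the other three copies to the second. Since $\nabla s_{Y'} = 0$, we have
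\[
f \circ (s_{Y'} \vee s_{Y'}) = s_{Y'} \circ p_1 .
\]
Since $T_Y$ preserves coproducts and $\nabla s_Y = 0$, checking on each summand gives
\[
f \circ (s_Y)_{c \vee c} = s_Y \circ T_Y(p_1).
\]
Composing the naturality equation with $f$ therefore yields \eqref{exchange}.

The left side of \eqref{exchange} is compatible with inclusions in $Y$, and the right side is compatible with inclusions in $Y'$. As $X$ is not cyclic, each element lies in a least proper subfunctor, so $X$ is the colimit of its proper subfunctors. Hence $T_X T_X(c)$ is the colimit of the $T_Y T_{Y'}(c)$. The maps \eqref{exchange} thus define a natural map $w: T_X T_X(c) \to c \vee c$ with $p_1 w = \pi \circ \pi_{T_X(c)}$ and $\nabla w = 0$. Now apply Lemma~\ref{tests}(b) to $w \circ \eta_{T_X(c)} \circ \eta$.
\end{proof}

It remains to understand the bimodules to which these results do not apply on either side.

\begin{prop}\label{bothcyclic}
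Suppose that $\C$ is ordinary and nonzero, and that all the functors $P_b$ and $P^a$ are cyclic. Then $P$ is split.
\end{prop}

\begin{proof}
By Proposition~\ref{split}, it suffices to show that each nontrivial $X = P_b$ is a retract of a representable. Let $x \in P(a,b)$ generate $X$, and let $y \in P(a,b')$ generate $P^a$. Then $x: \A_a \to X$ is surjective, and $y : \A_a \to P_{b'}$ is injective by Lemma~\ref{dual}(b). Put $Z = \{\alpha \in \A(a,a) : x\alpha = x\}$.

Choose $c \neq 0$. The map $T_{\A_a}(c) \to T_X(c)$ is an epimorphism, because $Y \mapsto T_Y(c)$ preserves colimits. Follow it by evaluation at $x$ and projection onto the summand $x$. This second map $T_X(c) \to c$ has the section $\eta$, so the composite $\theta: T_{\A_a}(c) \to c$ is nonzero.

By naturality, $\theta$ is evaluation at $x$ followed by the map $c \otimes \A(a,a) \to c$ which is the identity on the summands in $Z$ and zero on the others. Since $y$ is injective, $\theta$ also factors as
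\[
T_{\A_a}(c) \longrightarrow T_{P_{b'}}(c) = c \otimes \B(b,b') \longrightarrow c,
\]
where the last map is the identity on the summands $\beta$ with $\beta x \in yZ$ and zero on the others. Hence $\beta x = y\alpha$ for some $\beta$ and some $\alpha \in Z$. The map $P_\beta: X \to P_{b'}$ then lands in the image of $y$. It defines a map $X \to \A_a$ sending $x$ to $\alpha$, and this is a section of $x: \A_a \to X$.
\end{proof}

\subsection{Maximal objects}

The last two proofs use features of ordinary categories. For a general homotopy theory we have a substitute, at the price of a condition on the small categories.

\begin{defn}
A nonzero object $b$ is \emph{maximal} if every split monomorphism out of $b$ is an isomorphism. A category \emph{has enough maximal objects} if every nonzero object is a retract of a maximal one.
\end{defn}

Both notions are self-dual. In an EI-category with a zero object adjoined, every nonzero object is maximal. A category with finitely many maps also has enough maximal objects: among the objects having $b$ as a retract, take one that receives the largest number of maps.

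Write $c \sq d$ for the cofiber of $c \vee d \to c \times d$.

\begin{lemma}\label{connected}
Let $K$ be a connected based space such that the endofunctor $- \otimes K$ of $\C$ preserves binary products. Then $(c \sq d) \otimes K = 0$ for all $c$ and $d$.
\end{lemma}

\begin{proof}
Put $z = c \sq d$. For a functor $\Theta$ on based spaces with $\Theta(*) = 0$, natural maps $e \otimes U \to \Theta(U)$ correspond to maps $e \to \Theta(S^0)$, by the Yoneda lemma. The functor $(c \otimes U) \sq (d \otimes V)$ vanishes when $U$ or $V$ is a point. Applying the correspondence in each variable gives a natural map
\[
z \otimes (U \wedge V) \longrightarrow (c \otimes U) \sq (d \otimes V)
\]
which is the identity for $U=V=S^0$. Take $V = U$ and precompose with the diagonal $\Delta: U \to U \wedge U$. The result is the comparison map $z \otimes U \to (c \otimes U) \sq (d \otimes U)$, since the two natural maps agree at $S^0$. For $U = K$ the comparison is an equivalence by hypothesis. So $z \otimes \Delta$ has a retraction, and hence so does each map in the sequence
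\[
z \otimes K \longrightarrow z \otimes K^{\wedge 2} \longrightarrow z \otimes K^{\wedge 3} \longrightarrow \cdots
\]
induced by the maps $\Delta \wedge 1$. It follows that $z \otimes K$ is a retract of the colimit. But $K^{\wedge n}$ is $(n-1)$-connected, so the colimit of these spaces is contractible.
\end{proof}

Call $x \in P(a,b)$ \emph{primitive} if, whenever $x = \gamma y$, the map $\gamma$ is an isomorphism.

\begin{prop}\label{primitive}
Suppose that $b$ is maximal and that $P_b$ has no primitive element. Then $\C$ is additive.
\end{prop}

\begin{proof}
Define $S$ in $[\B^\op,\Sets_*]$ to be $S^0$ on the objects isomorphic to $b$ and a point elsewhere. Isomorphisms act as the identity and all other maps act trivially. This is a functor because $b$ is maximal. Form $K = \LL S$ in based spaces. Since $\pi_0$ preserves colimits, $\pi_0 K(a)$ is the ordinary coend $S \otimes_\B P^a$. This is a quotient of $P(a,b)$ in which every nonprimitive element becomes the basepoint. So each $K(a)$ is connected.

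The functor $c \mapsto c \otimes S$ is objectwise either the identity or zero. It preserves products and reflects equivalences. As $\LL$ is an equivalence, the functors $c \mapsto c \otimes K(a)$ preserve products and jointly reflect equivalences. Lemma~\ref{connected} now gives $c \sq d = 0$ for all $c$ and $d$.

Every connected based space is built from $S^1$ by colimits. So if $\Sigma f$ is an equivalence, then so is each $f \otimes K(a)$, and hence so is $f$. A map with zero cofiber becomes an equivalence after suspension, and therefore $c \vee d \to c \times d$ is an equivalence. Finally, the shear map of $c \vee c$ becomes an equivalence after suspension, because $[\Sigma c,-]$ takes values in groups. It is therefore an equivalence, and $\C$ is additive.
\end{proof}


\section{The Main Theorem}\label{mainsection}

We first collect the results of the previous section.

\begin{prop}\label{rigid}
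Suppose that $P$ is invertible in a homotopy theory $\C$ which is not additive. Then $P$ is split in each of the following cases:
\begin{enumerate}
\item[(a)] $\C$ is ordinary;
\item[(b)] $P$ is invertible in $k$-modules for some nonzero commutative ring $k$;
\item[(c)] $\A$ and $\B$ have enough maximal objects.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\C \neq 0$. By Lemma~\ref{dual}(a), each result of Section~\ref{forcing} applies also to $P^t$ and $\C^\op$. In particular, all the functors $P_b$ and $P^a$ are locally cyclic, by Proposition~\ref{localcyclic}.

In case (a) they are cyclic by Proposition~\ref{cyclic}, and Proposition~\ref{bothcyclic} applies. In case (b) they are finitely generated by Lemma~\ref{fg}, hence again cyclic. We then apply Proposition~\ref{bothcyclic} to the ordinary category of $k$-modules.

In case (c), let $b$ be maximal. Proposition~\ref{primitive} gives a primitive element $x \in P(a,b)$. Choose a maximal object $a'$ and maps $i: a \to a'$ and $r: a' \to a$ with $ri = 1$. Since $x = (xr)i$, the element $xr$ is also primitive. So we may assume that $a$ is maximal. For any $y$ in $P^a$, local cyclicity gives an element $w$ with $x = \gamma w$ and $y = \gamma' w$. Here $\gamma$ is invertible, so $y = \gamma'\gamma^{-1}x$. Thus $x$ generates $P^a$.

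The elements $y\alpha$, with $\alpha$ a noninvertible map out of $a$, form a subfunctor of $P^a$. It is proper, by Proposition~\ref{primitive} for $P^t$, so it omits the generator $x$. In other words, $x$ is primitive for $P^t$, and the argument just given shows that $x$ generates $P_b$. By Lemma~\ref{dual}(b), the map $x: \A_a \to P_b$ is an isomorphism. Every nonzero object of $\B$ is a retract of a maximal one, so every $P_b$ is a retract of a representable. Now apply Proposition~\ref{split}.
\end{proof}

\begin{thm}\label{main}
Let $P$ be a bimodule and let $\C$ be a homotopy theory.
\begin{enumerate}
\item $P$ is invertible in all additive homotopy theories if and only if it is a Morita bimodule. It is invertible in all stable homotopy theories if and only if it is invertible in $\Ch(\Z)$.
\item A Morita bimodule which is not split is invertible in $\C$ if and only if $\C$ is additive.
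\item Suppose that $\C$ is ordinary, or that $\A$ and $\B$ have enough maximal objects. If $P$ is invertible in $\C$, then $P$ is split or $\C$ is additive.
\end{enumerate}
The same statements hold with model categories in place of homotopy theories.
\end{thm}

\begin{proof}
The conditions in (1) are sufficient by Proposition~\ref{sufficient}. They are necessary because abelian groups, with the trivial model structure, form an additive model category, and $\Ch(\Z)$ is a stable one. Part (2) follows from (1) and Proposition~\ref{rigid}(b). Part (3) restates cases (a) and (c) of that proposition. Proposition~\ref{compare} translates each statement into one about model categories.
\end{proof}

Abelian groups are semi-stable, and semi-stable model categories are additive. So the theorem has the following two consequences in the setting of \cite{He}. The first is the projective version suggested there, together with its converse. The second uses Example~\ref{regular}.

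\begin{cor}
A bimodule is invertible in every semi-stable model category if and only if it is a Morita bimodule.
\end{cor}

\begin{cor}
Let $(\B,\A)$ be a conjugate pair whose indexing category is not a groupoid, for example $(\Gamma,\E)$. Let $\C$ be any pointed, cofibrantly generated model category. The adjoint pair of the regular bimodule is a Quillen equivalence if and only if $\ho(\C)$ is additive.
\end{cor}

The theorem concerns equivalences induced by bimodules of based sets. The next example shows that an abstract equivalence over the integers would not be enough in part (1).

\begin{example}
Let $X$ be a finite based simplicial set of dimension $4$. Form $\D_X$ from $(\Delta_{\leq 4})_+$ by adding an object $t$, with $\D_X([n],t) = X_n$ and no nonzero maps out of $t$ except its identity. By the Dold-Kan correspondence, the linearization $\Z[\D_X]$ depends only on the reduced normalized chain complex of $X$.

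Choose such models $X$ of $\mathbb{C}P^2$ and $X'$ of $S^2 \vee S^4$. Each chain complex is the sum of its homology and some complexes $\Z \stackrel{1}{\to} \Z$. After wedging on contractible simplicial sets $\Delta^k/\Lambda^k_0$ with $1 \leq k \leq 4$, we may assume that the two complexes are isomorphic. Then $\Z[\D_X] \cong \Z[\D_{X'}]$.

However, the theory of diagrams of connective spectra on $\D_X^\op$ determines the stable homotopy type of $X$. Its compact projective objects are the retracts of finite free diagrams, and they correspond under $\pi_0$ to finitely generated projective modules. There are six indecomposable ones: $N_0,\ldots,N_4$, which corepresent the normalized chains, and $N_5 = \Sph[\D_X(-,t)]$. They satisfy $[N_i,N_{i+1}] \neq 0$, and $[N_i,N_j] = 0$ for $i>j$, so their order is intrinsic.

For $i = 0$ and $i = 5$, let $J_i$ be a diagram with $\map(N_i,J_i) \simeq \Sph$ and $\map(N_j,J_i) = 0$ for $j \neq i$. These conditions force $J_0$ to be constant at $\Sph$ on $\Delta_{\leq 4}$ and zero at $t$. They force $J_5$ to be $\Sph$ at $t$ and zero elsewhere. The fiber of $N_5 \to J_5$ is $\Sph[X]$ extended by zero, and $\map(N_5,J_0) = 0$. Therefore
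\[
\map(J_5,J_0) \simeq \Sigma^{-1}\map(\Sigma^\infty |X|,\Sph).
\]
The left side is determined by the spaces $\Map(J_5,\Sigma^n J_0)$, so it is preserved by any equivalence of the theories. The operation $\mathrm{Sq}^2$ distinguishes the right sides for $X$ and $X'$. Hence these two finite categories have isomorphic linearizations but inequivalent theories of diagrams in connective spectra.
\end{example}

Our last example shows that a particular stable model category can admit equivalences which no ring detects. Part (3) of the theorem covers such bimodules, while part (2) does not.

\begin{example}
Let $\mathcal{O}$ be the orbit category of the group $G$ of order two, and put $\B = \mathcal{O}_+$ and $\A = \B^\op$. Let $P^{G/1} = \B(G/1,-)$, let $P^{G/G}$ be constant at $S^0$ on $\mathcal{O}$, and let $P^{G/1} \to P^{G/G}$ send all nonzero elements to the nonzero element. A diagram on $\B^\op$ is an equivariant map $K \to M$ with $G$ acting trivially on $K$. The functor $\LL$ sends it to $M \to N$, where $N$ is the pushout of
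\[
K \longleftarrow K \otimes BG_+ \longrightarrow M_{hG}.
\]
Since $\LL$ leaves $M$ unchanged, invertibility requires that it be an equivalence on the diagrams with $M=0$. There it is the functor $K \mapsto K \otimes \Sigma BG$. This is zero in an ordinary category. In chain complexes over a nonzero ring $k$, the object $k \otimes \Sigma BG$ is an infinite sum of shifts of the cone of $2: k \to k$, so it is zero or not compact. Thus $P$ is invertible in no nonzero ordinary category, and in chain complexes over no nonzero ring.

We claim that $P$ is invertible in $K(1)$-local spectra at the prime $2$. We use two known facts. First, the norm $M_{hG} \to M^{hG}$ is an equivalence in that category \cite{GSa, HS}. Second, the collapse and the transfer together give a $K(1)$-equivalence $\Sigma^\infty BG_+ \to \Sph \vee \Sph$. Indeed, the mod $2$ complex $K$-theory of $BG$ is the representation ring modulo $2$, in even degrees \cite{At}. The two maps pick out the trivial and regular representations, which form a basis.

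By the second fact, $\LL(K \to 0) = (0 \to \Sigma K)$. We also have $\LL(0 \to M) = (M \to M_{hG})$. Finally $\LL(M^{hG} \to M) = (M \to 0)$. For $M = c \otimes G_+$ this is again the second fact. The general case follows because such objects generate under colimits, and $M^{hG}$ preserves colimits by the first fact.

So $\LL$ commutes with the functor that remembers only $M$, and with both of its adjoints, and it is an equivalence on the kernel. Every source diagram is an extension of one of the form $K \to 0$ by one of the form $0 \to M$. It is also an extension of one of the form $M^{hG} \to M$ by one of the form $K \to 0$. Using the first decomposition in the domain of a mapping spectrum and the second in the codomain shows that $\LL$ is fully faithful. Its image is a stable subcategory containing all $0 \to N$ and all $M \to M_{hG}$, so it is everything.
\end{example}

One case is left open. We do not know whether the hypothesis in part (3) can be dropped, so that every bimodule invertible in a nonadditive homotopy theory would be split. By Propositions~\ref{localcyclic} and \ref{rigid}, a counterexample would be locally cyclic on both sides and invertible in modules over no nonzero commutative ring. Its coefficients would not be ordinary, and $\A$ or $\B$ would contain an infinite chain of noninvertible split monomorphisms.


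\end{document}
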